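\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\MF{\operatorname{MF}}
\newcommand\Fil{\operatorname{Fil}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Tot{\operatorname{Tot}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\ch{\operatorname{ch}}
\newcommand\rk{\operatorname{rank}}
\newcommand{\pgap}{\vspace{5pt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
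\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{How simple can the kernel of a flop be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to line bundles and a shift, the kernel of any derived equivalence becomes the structure sheaf of an irreducible Cohen--Macaulay variety in a suitable category of matrix factorizations, and we determine how small this variety can be. For the Abuaf flop it is always larger than the diagonal, so the Segal--Tseu description of the kernel cannot extend to all flops.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal and Orlov \cite{BO} and Kawamata \cite{Kaw} predict that a flop $X_+\dashrightarrow X_-$ between smooth varieties comes with an equivalence
$$D^b(X_+)\cong D^b(X_-).$$
One reason this is hard is that there is no candidate for the Fourier--Mukai kernel. The structure sheaf of the fibre product does the job for standard flops \cite{BO} and Mukai flops \cite{Kaw,Nam1}, but not for stratified Mukai flops \cite{Nam2}. The correct kernel in that case is a much more delicate sheaf, found by Cautis \cite{Cau}.
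\pgap

Segal and Tseu \cite{ST} discovered that this difficulty disappears in matrix factorizations. They use Kn\"orrer periodicity to trade the two sides of a stratified Mukai flop for birational Landau--Ginzburg models $(E_\pm,W_\pm)$. There the kernel is just the structure sheaf of the closure of the diagonal, an irreducible variety of half the dimension of $E_+\times E_-$.

They also point out that a general guess for the kernel would open a route to the conjecture, and their theorem suggests one: for any flop, find the right Landau--Ginzburg models and close up the diagonal. A variety has a great many such models, so it is not obvious how to test this.
\pgap

In this paper we work out how far Kn\"orrer periodicity can simplify an arbitrary kernel. The answer has two parts.
\begin{enumerate}\setlength{\itemsep}{3pt}
\item Every kernel can be turned into the structure sheaf of an irreducible Cohen--Macaulay variety. The possible dimensions of this variety are determined by the class of the kernel in K-theory.
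\item In every dimension $n\geq5$ there are flops which are derived equivalences, but for which no equivalence has a half-dimensional kernel in any model. This excludes the closure of the diagonal, and every complex of sheaves supported on it.
\end{enumerate}
So the guess above is false. We do not settle the Bondal--Orlov--Kawamata conjecture itself, and we construct no new equivalences.

\subsection{Results and outline}

Varieties are irreducible and quasi-projective over $\C$. A \emph{kernel} between smooth $n$-folds is an object $K\in D^b(X_+\times X_-)$ which has support proper over both factors and is invertible under convolution. For projective varieties every derived equivalence has a kernel, by Orlov's theorem.

Suppose $X$ is cut out of a smooth variety $M$ by a transverse section $s$ of a rank $m$ bundle $V$. Then $s$ defines a function $W$ on $E=\Tot(V^\vee)$, and we call $(E,W)$ a \emph{Kn\"orrer model} of $X$ of rank $m$. Let $\C^*$ scale the fibres, put $Z=W^{-1}(0)$, and view matrix factorizations as the quotient
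$$\MF(E,W)=D^b_{\C^*}(Z)\,/\operatorname{Perf}_{\C^*}(Z).$$
Kn\"orrer periodicity \cite{Isik,Shi} says that pulling up to $E|_X\subset Z$ gives an equivalence
$$\Psi: D^b(X)\longrightarrow \MF(E,W).$$
A complex of sheaves on $Z$ \emph{represents} $G$ if it is isomorphic to $\Psi G$ in this quotient. The \emph{trivial model} of rank $m$ is $X\times\A^{2m}$ with $W=\sum v_ip_i$.

Given models of $X_+$ and $X_-$, the product $(E_+\times E_-,W_--W_+)$ is a model of $X_+\times X_-$. If its rank is $m$ then its dimension is $2(n+m)$.\footnote{The functor between matrix factorization categories defined by $\Psi K$ agrees with the one defined by $K$ up to a line bundle and a shift. Our statements are insensitive to both.} Finally, let $\Fil_d$ be the subgroup of the Grothendieck group generated by sheaves of dimension $\leq d$.

\begin{thm}\label{thm.main}
Let $K$ be a kernel between smooth $n$-folds $X_\pm$, and let $0\leq d\leq 2n$. The following are equivalent.
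\begin{enumerate}\setlength{\itemsep}{3pt}
\item The class of $K$ lies in $\Fil_d K_0(X_+\times X_-)$.
\item For some Kn\"orrer models of $X_\pm$, of total rank $m$, the kernel is represented by a complex supported in dimension $\leq d+m$.
\item For the trivial models of any total rank $m\geq 2n+5$ there is a $\C^*$-invariant, integral, Cohen--Macaulay subvariety
$$\Sigma\subset\{W_+=W_-\}\subset E_+\times E_-$$
of dimension $d+m$ such that $\cO_\Sigma$ represents $K$, up to a shift and line bundles from $X_\pm$.
\end{enumerate}
\end{thm}

We call $K$ \emph{thin} if these conditions hold for $d=n$. This is the case in which $\Sigma$ is half-dimensional, as in \cite{ST}.

\begin{rem}\begin{enumerate}\setlength{\itemsep}{5pt}
\item Condition (1) always holds for $d=2n$, so every kernel has a description as in (3).
\item The filtration by codimension is multiplicative, so a convolution of thin kernels between projective varieties is thin. For example, any chain of standard and Mukai flops has a half-dimensional $\Sigma$, however badly the flopping loci intersect.
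\item Unlike the variety in \cite{ST}, our $\Sigma$ depends on generic choices. We do not claim that it is birational to $E_\pm$.
\end{enumerate}\end{rem}

The Abuaf flop is a five-dimensional flop which replaces $\P^3$ by a quadric threefold. It is a derived equivalence \cite{Seg}.

\begin{thm}\label{thm.abuaf}
There is no thin kernel between the two sides of the Abuaf flop. For every $n\geq 5$ there are smooth projective $n$-folds, related by a flop and derived equivalent, between which there is no thin kernel.
\end{thm}

The theorem covers all equivalences, including those that do not extend the birational map. The obstruction is arithmetic: it is the fact that $\pm2$ are not squares modulo $5$.
\pgap

If we do not allow Kn\"orrer periodicity then we can say more. A flop is \emph{simple} if one smooth blow-up on each side resolves it. The local models $X_\pm\to Y$ of simple flops were listed by Kanemitsu \cite{Kan}, and Rampazzo--Zhang \cite{RZ} proved that the list is complete.

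\begin{thm}\label{thm.support}
Consider kernels supported on the fibre product $X_+\times_YX_-$.
\begin{enumerate}\setlength{\itemsep}{3pt}
\item A local simple flop of dimension $n$ has such a kernel with $n$-dimensional support if and only if it is a standard flop or a Mukai flop.
\item For the product of $k$ Abuaf flops, which has dimension $5k$, every such kernel has support of dimension $6k$. If the kernel lies in degree $0$ at the generic point of the diagonal, then either it or its inverse has a non-zero cohomology sheaf in some degree $\leq -k/2$.
\end{enumerate}
\end{thm}

We prove Theorem \ref{thm.main} in Sections \ref{sec.lower} and \ref{sec.upper}. Section \ref{sec.review} recalls the geometry of simple flops, and Sections \ref{sec.abuaf} and \ref{sec.support} contain the other two proofs. In Section \ref{sec.windows} we deduce that the magic windows used in \cite{ST} cannot be applied to the Abuaf flop, whatever superpotential is chosen.

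\section{Kn\"orrer models and K-classes}\label{sec.lower}

In Theorem \ref{thm.main} it is clear that (3) implies (2). The next lemma shows that (2) implies (1). Fix a Kn\"orrer model of $X$ of rank $m\geq 1$. Recall that in $\MF(E,W)$, twisting by a character of $\C^*$ is an even shift.

\begin{lem}\label{lem.lower}
If $G\in D^b(X)$ is represented by a complex supported in dimension $\leq k$, then $[G]\in\Fil_{k-m}K_0(X)$.
\end{lem}
\begin{proof}
The functor $\Psi^{-1}$ gives a homomorphism $G_0^{\C^*}(Z)\to K_0(X)$. It kills perfect complexes, and it kills the image of $1-\chi$, where $\chi$ is the standard character. The localization sequence for $Z\times\C^*\subset Z\times\A^1$ identifies the cokernel of $1-\chi$ with $G_0(Z)$. So we get a map
$$\kappa:G_0(Z)\longrightarrow K_0(X),$$
and we show by induction on $k$ that $\kappa(\Fil_k)\subset\Fil_{k-m}$.

The Chow group $A_k(Z)$ surjects onto $\Fil_k/\Fil_{k-1}$ \cite[Ex.~15.1.5]{Ful}. The projection $q:Z\to M$ is a vector bundle of rank $m$ over $X$, and of rank $m-1$ over $M\setminus X$. Hence $A_k(Z)$ is generated by the cycles of the schemes $q^{-1}(B)$, for subvarieties $B\subset M$ of two kinds.
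\begin{itemize}\setlength{\itemsep}{3pt}
\item $B\subset X$ and $\dim B=k-m$. Then $\cO_{q^{-1}(B)}=\Psi\cO_B$, which $\kappa$ sends into $\Fil_{k-m}$.
\item $B\not\subset X$ and $\dim B=k-m+1$. Then $W$ is a non-zero function on the variety $E|_B$. So $q^{-1}(B)$ has pure dimension $k$ and its structure sheaf is $Lq^*\cO_B$. This is perfect, so $\kappa$ kills it.\qedhere
\end{itemize}
\end{proof}

Here is one way to see that thinness is a real restriction.

\begin{cor}
A thin kernel between projective varieties induces Hodge isomorphisms between the groups $H^i(X_\pm,\Z)/\mathrm{torsion}$, for all $i$, preserving the Poincar\'e pairing.
\end{cor}
\begin{proof}
The Chern character of $K$ starts in codimension $n$, with an integral cycle $z$. That of the inverse kernel $K^\vee\otimes\omega[n]$ starts with the transpose $z^t$. By Riemann--Roch, the leading terms of the two convolutions show that $z^t\circ z$ and $z\circ z^t$ are the diagonals.
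\end{proof}

\section{Constructing the correspondence}\label{sec.upper}

To finish Theorem \ref{thm.main} we apply the following proposition to $X=X_+\times X_-$, with $A$ a box product of ample line bundles.

\begin{prop}\label{prop.upper}
Let $X$ be smooth of dimension $N$, with an ample line bundle $A$. Let $G\in D^b(X)$ be non-zero with $[G]\in\Fil_d$, where $0\leq d\leq N$. Then the trivial model of any rank $m\geq N+5$ contains an invariant integral Cohen--Macaulay subvariety $\Sigma\subset Z$, of dimension $d+m$, such that $\cO_\Sigma$ represents $G\otimes A^a[j]$ for some $a$ and $j$.
\end{prop}

In this section $Z\subset X\times\A^m_v\times\A^m_p$ is the hypersurface $\sum v_ip_i=0$, where $v$ has weight $0$ and $p$ has weight $1$. Its singular locus is $X=\{v=p=0\}$. By a \emph{twist} we mean an equivariant line bundle $A^a\otimes\chi^j$.

We combine two classical tools: the Thomason--Trobaugh extension theorem, and Bourbaki sequences of Cohen--Macaulay modules (see \cite{HK}). The main work is to arrange that the Bourbaki subscheme is integral while using only homogeneous equations.

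\subsection{Shrinking the support}

Write $[G]=\sum\pm[\cO_{B_i}]$ for subvarieties $B_i\subset X$ of dimension $\leq d$, and let $B$ be their reduced union. Consider the $m$-dimensional isotropic subspace
$$\Lambda=\{v_2=\dots=v_m=p_1=0\}\subset\A^{2m}.$$

\begin{lem}\label{lem.shrink}
For some $k\geq1$, the object $G$ is represented by a bounded complex $\cF$ of equivariant coherent sheaves, each annihilated by $I_{B\times\Lambda}\cap(v,p)^k$.
\end{lem}
\begin{proof}
The part of $Z$ lying over $B_i\times\A^1_{v_1}$ is cut out by $v_1p_1$. As in Lemma \ref{lem.lower} its structure sheaf is perfect on $Z$, and it is an extension of $\Psi\cO_{B_i}$ by $\cO_{B_i\times\Lambda}$. So there is a direct sum $\cG$ of shifts of the sheaves $\cO_{B_i\times\Lambda}$ such that $\Psi G\oplus\cG$ has the same class in $G_0^{\C^*}(Z)$ as a perfect complex.

A perfect complex on an open set extends to the whole space if its K-class does. Moreover, a morphism from it to the restriction of any complex extends after changing the extension. This is \cite[\S5.2]{TT}. It applies equivariantly in Neeman's form \cite[Thm.~2.1]{Nee}, because the twists are compact generators, and their products with the Koszul complex of $(v,p)$ generate the complexes supported on $X$.

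Since $Z\setminus X$ is smooth, we obtain a perfect complex $P$ on $Z$ and a morphism
$$P\longrightarrow\Psi G\oplus\cG$$
whose cone $\cF_0$ is supported on $X$. The cone $\cF$ of the component $P\to\Psi G$ represents $G$, and by the octahedral axiom it is also the cone of a morphism $\cG\to\cF_0$.

Resolve $\cF_0$ by injectives supported on $X$, so that this morphism becomes a chain map. Then pass to a bounded coherent quasi-isomorphic subcomplex containing its image. Each term of the mapping cone is now the direct sum of a sheaf on $B\times\Lambda$ and a sheaf killed by a power of $(v,p)$.
\end{proof}

\subsection{A complete intersection}

\begin{lem}\label{lem.ci}
There is an invariant normal variety $C\subset Z$ of dimension $d+m+2$, cut out by a regular sequence, such that $\cF$ is a complex of sheaves on $C$. It has an invariant smooth open subset $C^o\subset\{p\neq0\}$ whose complement has codimension $\geq3$.
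\end{lem}
\begin{proof}
We use general equations from two linear systems, with values in a high power of $A$:
\begin{itemize}\setlength{\itemsep}{3pt}
\item $N-d+1$ sections of weight $0$ of the ideal $(I_B,v_2,\dots,v_m)\cdot(v)^k$;
\item $m-4$ sections of weight $k+1$ of the ideal $I_{B\times\Lambda}\cdot(p)^k$.
\end{itemize}
All of them annihilate the terms of $\cF$. Since $\dim Z=N+2m-1$, every component of their zero scheme $C$ has dimension $\geq d+m+2$. We take the systems large enough to generate these weight spaces, and so that away from their base loci the first separates points $(x,v)$ and the second separates $\C^*$-orbits.

The locus $\{p=0\}$ has dimension $N+m$, and on it the first system has base locus $X\cup(B\times\A^1)$. So it meets $C$ in dimension $\leq d+m-1$. The locus $\{v=0\}$ also has dimension $N+m$, and on it the second system has base locus $X\cup(B\times\A^{m-1})$. So it meets $C$ in dimension at most
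$$\max(N+4,\ d+m-1)=d+m-1.$$

What remains is the smooth irreducible variety $Z^o=\{v\neq0,\ p\neq0\}$. Here \emph{each} system generates the ideal of $B\times\Lambda$. For the first system this is because, where $v_1\neq0$, the equation of $Z$ puts $p_1$ in the ideal $(v_2,\dots,v_m)$. By Bertini's theorems, $C\cap Z^o$ is smooth and irreducible of the expected dimension away from $B\times\Lambda$.

At a general point of any component of $B\times\Lambda$, both systems surject onto the conormal space in $Z$. That space has dimension $\geq N-d+m-1$, which exceeds the number of equations, so $C$ is smooth at such a point too.

Let $C^o$ be the smooth locus of $C\cap Z^o$. We have shown that its complement in $C$ has dimension $\leq d+m-1$, and that $C$ is irreducible of the expected dimension. So $C$ is a complete intersection, and it is normal by Serre's criterion.
\end{proof}

\subsection{A Bourbaki sequence}

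\begin{proof}[Proof of Proposition \ref{prop.upper}]
Vector bundles on $C$ are perfect on $Z$, so they vanish in $\MF$. Resolve $\cF$ on $C$ by sums of twists, and let $\cM$ be a high syzygy. This is a maximal Cohen--Macaulay sheaf on $C$ which represents a shift of $G$, and it is locally free on $C^o$. The support of $\cF$ has codimension $\geq2$ in $C$, so $\det\cM|_{C^o}$ is a twist.

Add a trivial summand so that $\rho=\rk\cM\geq2$. Since $p\neq0$ on $C^o$, after tensoring by a twist we can find a finite-dimensional space $H$ of invariant global sections of $\cM$ which surjects onto $\cM|_x\oplus\cM|_y$ whenever $x,y\in C^o$ lie in different orbits. A general $\phi\in H^{\oplus(\rho-1)}$ gives an exact sequence
$$0\longrightarrow\cO_C^{\,\rho-1}\stackrel{\phi}{\longrightarrow}\cM\longrightarrow\cI\longrightarrow0.$$
By Kleiman's transversality theorem, the degeneracy scheme $D_\phi\subset C^o$ is generically reduced of pure codimension $2$, or empty. In particular $\cI$ is a line bundle in codimension $1$. At a point of codimension $c$ it has depth $\geq c-1$, so it is torsion-free. Its double dual is the twist $\cL=\det\cM$. Therefore
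$$\cI=I_\Sigma\otimes\cL$$
for an invariant subscheme $\Sigma$ of codimension $\geq2$, with $\Sigma\cap C^o=D_\phi$.

In $\MF$ we have $\cO_\Sigma\otimes\cL\cong\cI[1]\cong\cM[1]$. So $\cO_\Sigma$ represents some $G\otimes A^a[j]$, and $\Sigma$ is not empty. The depth of $\cO_\Sigma$ at a point of codimension $c$ is $\geq c-2$, so $\Sigma$ is Cohen--Macaulay of pure dimension $d+m$. By Lemma \ref{lem.ci} all its generic points lie in $C^o$. Thus $\Sigma$ is reduced, and it remains to show that $D_\phi$ is irreducible.

Consider the triples $(\phi,x,y)$ with $x,y\in D_\phi$ in different orbits. For fixed $(x,y)$, the possible $\phi$ form the preimage, under a linear surjection, of a product of two irreducible determinantal varieties. So the space of triples is irreducible. If the general $D_\phi$ were reducible then this space would have at least two components, according to whether $x$ and $y$ lie on the same component of $D_\phi$ or not.
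\end{proof}

\section{Review of simple flops}\label{sec.review}

A \emph{roof} of rank $r$ is a Fano manifold $R$ of Picard rank two with two $\P^{r-1}$-bundle structures
$$F_+\stackrel{p_+}{\longleftarrow}R\stackrel{p_-}{\longrightarrow}F_-$$
and an ample class $\xi$ which is a relative hyperplane class for both. Put $\cE_\pm=p_{\pm*}\cO(\xi)$. The associated local simple flop relates the total spaces $X_\pm=\Tot(\cE_\pm^\vee)$. These are small resolutions of the affine cone $Y$ over $(R,\xi)$, and have dimension $n=\dim F_\pm+r$.

By \cite[Thm.~A]{RZ} every roof appears in \cite{Kan}. The roof $\P^{r-1}\times\P^{r-1}$ gives the standard flop, and the others are listed in Section \ref{sec.orbits}. In each case $R$ embeds in $F_+\times F_-$, and as a set
$$X_+\times_YX_-=\Gamma\cup(F_+\times F_-).$$
Here $\Gamma=\Tot\cO_R(-\xi)$ is the closure of the diagonal, and the two pieces meet along $R$.
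\pgap

The Abuaf flop is the case where $R$ is the flag variety of $\mathrm{Sp}_4$. Then $r=2$, the base $F_+$ is $\P^3$, and $F_-$ is the quadric threefold of Lagrangian planes. On $F_-$ write $h$ for the hyperplane class, $\ell$ for the class of a line, and $S$ for the tautological bundle. We have $\cE_-=S^\vee(1)$, with $c_1(S^\vee)=h$ and $c_2(S^\vee)=\ell$, so
\begin{equation}\label{eq.numbers}
h^2=2\ell\qquad\text{and}\qquad c_2(\cE_-)=\ell+2h^2=5\ell.
\end{equation}
Hara \cite{Har} proved that the structure sheaf of $X_+\times_YX_-$ is a kernel for this flop.
\pgap

To get projective examples let $\overline Y$ be the projective cone over $(R,\xi)$, with hyperplane class $H$. Its canonical class is $-3H$, and the $X_\pm$ extend to small resolutions $\overline X_\pm$ of it. Let $Y'\to\overline Y$ be the double cover branched along a general member of $|8H|$, so that $K_{Y'}$ is ample. For $n\geq5$ choose a smooth projective $(n-5)$-fold $T$ with ample canonical class. Then
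\begin{equation}\label{eq.global}
(\overline X_\pm\times_{\overline Y}Y')\times T\longrightarrow Y'\times T
\end{equation}
are two smooth projective minimal models, mapping to their common canonical model. Each exceptional locus consists of two copies of $F_\pm\times T$, with normal bundle $\cE_\pm^\vee$.

Invertibility of a sheaf on the fibre product can be checked \'etale locally on the base, and $Y'\to\overline Y$ is \'etale over the vertex. So Hara's theorem shows that the varieties \eqref{eq.global} are derived equivalent.

\section{The Abuaf flop}\label{sec.abuaf}

In this section $f_\pm:X_\pm\to Y$ denotes either the local Abuaf flop or one of the examples \eqref{eq.global}. In the local case $T$ is a point. We regard the smooth locus $Y^o$ as an open subset of both $X_\pm$. Let $K$ be any kernel and $\Phi$ its equivalence.

\begin{lem}\label{lem.generic}
There is an automorphism $g$ of $Y$ such that $K$ is supported on $\{g f_+=f_-\}$. Over $Y^o$ it is a shifted line bundle on the graph of $g$.
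\end{lem}
\begin{proof}
The kernel identifies the rings $\bigoplus_k\operatorname{Hom}(\cO_\Delta,\Delta_*\omega^k)$ of the two sides \cite[Prop.~6.1]{Huy}. In the projective case $Y$ is Proj of this ring, and in the local case it is Spec of the part $k=0$. This defines $g$. A section vanishing at $x\in X_+$ acts as zero on $\cO_x$, so the corresponding section on $X_-$ acts as zero on $\Phi(\cO_x)$ and vanishes on its support. This proves the first claim.

For $x\in Y^o$ the object $\Phi(\cO_x)$ is now supported at one point. It is simple and has no negative self-Exts, so it is a shifted sky-scraper sheaf, and the second claim follows \cite[Lem.~4.5, Cor.~5.23]{Huy}.
\end{proof}

Let $\Pi$ be a plane in an exceptional fibre $\P^3$ of $f_+$. Then $\Phi(\cO_\Pi)$ is supported on a single exceptional fibre of $f_-$, which we call $F_-$. It defines a class $\beta\in K_0(F_-)$.

\begin{prop}\label{prop.rank}
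The class $\beta$ has non-zero rank.
\end{prop}
\begin{proof}
Let $L$ be the pull-back of $\cO_{\P^3}(1)$ to $X_+$, and put $\alpha=(1-[L])^2\in K_0(X_+)$. Then $\chi(\alpha,\cO_\Pi)=1$.

By Lemma \ref{lem.generic} there are line bundles $L',L''$ on $X_-$ such that $\Phi(\alpha)$ agrees with $\pm[L''](1-[L'])^2$ on $Y^o$. The difference of these two classes is pushed forward from the exceptional locus, which has codimension $2$. So $\ch\Phi(\alpha)$ starts in codimension $2$, with $\pm c_1(L')^2$ plus an integer combination of exceptional components.

Write $c_1(L')|_{F_-}=ah$. The exceptional component containing $F_-$ restricts to $c_2(\cE_-)$ on it, so \eqref{eq.numbers} gives
$$\ch\Phi(\alpha)|_{F_-}=(\pm2a^2+5c)\,\ell+\text{higher terms}$$
for some integer $c$. Suppose that $\beta$ has rank zero, and write $c_1(\beta)=bh$. Since $\Phi$ preserves the Euler pairing, Riemann--Roch on $F_-$ gives
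$$1=\chi\big(\Phi(\alpha),\Phi(\cO_\Pi)\big)=b\,(\pm2a^2+5c).$$
So $2a^2\equiv\pm1$ modulo $5$. But $2a^2$ is always $0$ or $\pm2$ modulo $5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.abuaf}]
Let $Q$ be a smooth hyperplane section of the quadric, and consider $Q\times T$ inside the exceptional component containing $F_-$. It has dimension $n-3$, and its intersection number with $F_-$ in $X_-$ is $\int_Qc_2(\cE_-)=5$. Hence, taking derived restrictions,
$$\chi\big(K|_{\Pi\times(Q\times T)}\big)=\chi\big(\Phi(\cO_\Pi)|_{Q\times T}\big)=5\rk\beta\neq0.$$
The projective variety $\Pi\times Q\times T$ has dimension $n-1$. If $K$ were thin then its Chern character would start in codimension $n$, and this Euler characteristic would be zero.
\end{proof}

\begin{rem}
Hara's kernel has support of dimension $n+1$, so the bound is sharp. Comparing two generators of a finite cyclic group across a birational map is also how Hassett and Lai \cite{HL} distinguish the K3 surfaces in a Cremona transformation. The numbers $2$ and $5$ have a similar role for the quintic genus one curves of \cite{SZ}.
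\end{rem}

\section{Kernels without Kn\"orrer periodicity}\label{sec.support}

Now let $X_\pm\to Y$ be any local simple flop, and let $K$ be a kernel between the powers $X_\pm^k$ which is supported on $(X_+\times_YX_-)^k$. We show that its support has all the symmetry of the flop, and that it cannot be too close to the diagonal.

\subsection{Symmetry of the support}

The next lemma is a form of the rigidity of Fourier--Mukai kernels, as in \cite{Rou}.

\begin{lem}\label{lem.symmetry}
Suppose a connected group $G$ acts compatibly on $X_\pm^k$ and $Y^k$. Then $\Supp K$ is $G$-invariant.
\end{lem}
\begin{proof}
The objects $\Phi^{-1}g^*\Phi(\cO_{gx})$ form a family over $G\times X_+^k$, with proper support. Let $\Omega$ be the set of $(g,x)$ for which the object is a sky-scraper sheaf. It is open, it contains $\{1\}\times X_+^k$, and the position of the sky-scraper is a morphism $\Omega\to X_+^k$ (see \cite[Cor.~6.14]{Huy}). Over the smooth locus of $Y^k$ this morphism is $(g,x)\mapsto x$, so the same holds everywhere.

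Write $S_x=\Supp\Phi(\cO_x)$. We have shown that $S_{gx}=gS_x$ for $(g,x)\in\Omega$. For arbitrary $(g,x)$, since $G$ is irreducible we can choose $g'$ with both $(g',gx)$ and $(g'g,x)$ in $\Omega$. Then $g'S_{gx}=S_{g'gx}=g'gS_x$.
\end{proof}

\subsection{The diagonal is not enough}

\begin{lem}\label{lem.graph}
Suppose every point of $\Supp K$ has at least one of its $k$ coordinates in $\Gamma$. Then the flop is standard.
\end{lem}
\begin{proof}
The bundle $\Omega_{p_+}(\xi)$ on $R$ has rank $r-1$. Let $u$ be the degree of its top Chern class on a fibre $\P^{r-1}$ of $p_-$.

Restricting $\Phi$ to objects supported over the vertex gives an isomorphism $K_0(F_+^k)\to K_0(F_-^k)$. We claim that every class in its image has rank divisible by $u$. By d\'evissage it is enough to check this when $K$ is replaced by a sheaf on $\Gamma\times(X_+\times_YX_-)^{k-1}$.

The map $\Gamma\to X_+$ is the blow-up of $F_+$. So if $V$ is a vector bundle on $F_+^k$, its derived pull-back to $\Gamma\times X_+^{k-1}$ has cohomology sheaves $\wedge^j\big(\Omega_{p_+}(\xi)\big)\otimes V$, supported on $R\times F_+^{k-1}$. The class of the transform of $V$ therefore has the form
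$$(p_-\times1)_*\Big(\gamma\cdot\sum_j(-1)^j\big[\wedge^j\big(\Omega_{p_+}(\xi)\big)\big]\Big),\qquad\gamma\in K_0(R\times F_-^{k-1}).$$
By Riemann--Roch on a fibre of $p_-$ its rank is $\pm u\rk\gamma$. This proves the claim, and so $u=\pm1$.

On a fibre of $p_-$ the bundle $\Omega_{p_+}$ is globally generated, being a quotient of $p_-^*\Omega_{F_-}$. So all terms in the sum
$$u=\sum_i\int c_i(\Omega_{p_+})\,\xi^{r-1-i}$$
are non-negative, and the first is $1$. It follows that $\Omega_{p_+}$ is trivial on a line $l$ in this fibre, and $p_+^*\cE_+|_l\cong\cO(1)^r$.

Thus $l\times_{F_+}R=l\times\P^{r-1}$, with $l$ as one of the horizontal lines. All of these lines must be contracted by $p_-$, so the subvariety $p_-(p_+^{-1}(x))$ stays constant as $x$ moves along $p_+(l)$. Since $F_+$ has Picard rank one, it is constant on all of $F_+$. Hence $R=F_+\times F_-$.
\end{proof}

\subsection{Orbits}\label{sec.orbits}

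\begin{proof}[Proof of Theorem \ref{thm.support}]
(1) For standard and Mukai flops the fibre product has dimension $n$ and its structure sheaf is a kernel \cite{BO,Kaw,Nam1}. For any non-standard flop, Lemmas \ref{lem.symmetry} and \ref{lem.graph} show that $\Supp K$ contains an orbit in $(F_+\times F_-)\setminus R$. Write $n+e$ for the least dimension of such an orbit.

Suppose first that the roof is homogeneous, so $F_+=G/P_\alpha$ and $F_-=G/P_\beta$ for two nodes of a connected Dynkin diagram. Orbits are indexed by minimal double coset representatives $w$ in the Weyl group, and $R$ corresponds to $w=1$.

If $w\neq1$ then every reduced word for $w$ starts with $s_\alpha$ and ends with $s_\beta$. Its first and last letters are then joined by a subword that traces a walk in the Dynkin diagram, since otherwise we could commute a different letter to the end. Hence $w\geq w_1$, where $w_1=s_\alpha\cdots s_\beta$ is the product along the path from $\alpha$ to $\beta$. So the orbit of $w_1$ is the smallest one outside $R$.

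The fibre of this orbit over a point of $F_+$ is an affine bundle of rank $\operatorname{length}(w_1)$ over a flag variety $O$ of the Levi factor of $P_\alpha$, namely the one given by the weight $w_1\omega_\beta$. So $e=\operatorname{length}(w_1)+\dim O-r$, and we get the following table.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c|c}
\text{type}&r&\alpha,\beta&\operatorname{length}(w_1)&O&e\\\hline
A_r\ \text{(Mukai)}&\geq2&1,\,r&r&\text{point}&0\\
A_{2r-2}&\geq3&r-1,\,r&2&\P^{r-2}\times\Gr(2,r)&2r-4\\
C_2\ \text{(Abuaf)}&2&1,\,2&2&\P^1&1\\
C_{3r/2-1}&\geq4\text{, even}&r-1,\,r&2&\P^{r-2}\times\mathrm{IGr}(2,r)&2r-5\\
D_r&\geq4&r-1,\,r&3&\Gr(3,r)&2r-6\\
F_4&3&2,\,3&2&\P^1\times\mathrm{Fl}(1,2;3)&3\\
G_2&2&1,\,2&2&\P^1&1
\end{array}$$

The only remaining roof has $r=3$, and is the projectivization of an Ottaviani bundle on a quadric fivefold. That bundle is equivariant for $G_2$, which acts on both quadrics $F_\pm$ through its $7$-dimensional representation. The orbit closures in $F_+\times F_-$ are nested, of dimensions $5,7,9,10$. Here $\dim R=7$ and $n=8$, so $e=1$. Thus $e>0$ in every case except the Mukai flop.
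\pgap

(2) The group $\mathrm{Sp}_4$ acts transitively on $(F_+\times F_-)\setminus R$. By Lemma \ref{lem.graph} the support of $K$ meets the $k$-th power of this orbit, so by Lemma \ref{lem.symmetry} it contains $(F_+\times F_-)^k$. This is the largest component of the fibre product, and it has dimension $6k$.

At its generic point $K$ has finite length cohomology over a regular local ring of dimension $4k$. Say this cohomology is non-zero in degree $i$. By local duality the inverse kernel $K^\vee[5k]$ has cohomology in degree $-k-i$, and one of these two degrees is $\leq-k/2$.
\end{proof}

\section{Comparison to magic windows}\label{sec.windows}

The equivalence studied in \cite{ST} comes from a construction of Halpern-Leistner and Sam \cite{HLS}. Start with an equivariant polynomial map $s:U_0\to P$ between representations of a connected reductive group $G$, such that
$$U=U_0\oplus P^\vee$$
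is self-dual. Then $s$ defines an invariant function $W$ on $U$. Choose two generic stability conditions. Suppose that in each GIT quotient of $U$ the critical locus of $W$ lies in an open subset $E_\pm$ which is a Kn\"orrer model, with section induced by $s$, of a smooth variety $X_\pm$. We then say that $X_\pm$ have a \emph{self-dual presentation}. For a stratified Mukai flop one takes $s$ to be the moment map.

Magic windows give an equivalence between the two GIT quotients which is linear over $E_0=U/\!/G$. The same kernel gives an equivalence of matrix factorization categories (\cite[\S5]{HLS}, \cite[\S2]{ST}), and so a kernel between $X_+$ and $X_-$ which is represented by a complex supported on $E_+\times_{E_0}E_-$.

\begin{prop}
The kernel coming from a self-dual presentation is thin.
\end{prop}
\begin{proof}
We use a standard null-cone estimate. Take a Luna stratum of $E_0$, with stabilizer $H$ and slice representation $N$, and let $T\subset H$ be a maximal torus. The stratum has dimension $\dim N^H\leq\dim N^T$. The fibres of $U\to E_0$ over it are $G\times_H\mathrm{Null}(N)$.

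The $T$-weights of $U$, $\mathfrak g$ and $\mathfrak h$ are symmetric about zero, so the same is true for $N$. The Hilbert--Mumford criterion then gives
$$2\dim\mathrm{Null}(N)\leq(\dim N-\dim N^T)+(\dim H-\dim T).$$
Since $\dim N=\dim U-\dim G+\dim H$, it follows that $\dim U\times_{E_0}U\leq\dim U+\dim G$. Dividing by $G\times G$ we get $\dim E_+\times_{E_0}E_-\leq\dim E_\pm$.
\end{proof}

Together with Theorem \ref{thm.abuaf} this gives a limit on the method.

\begin{cor}
The two sides of the Abuaf flop have no self-dual presentation, for any group $G$ and any equations $s$.
\end{cor}

\end{document}
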